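\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ind}{{\perp\!\!\!\perp}}
\newcommand{\pa}{{\rm pa}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{Optimal transport for causal models with cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

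\begin{document}
\maketitle

\begin{abstract}
In this paper, we extend Cheridito and Eckstein's characterization of $G$-causal couplings from acyclic to arbitrary directed graphs $G$. Under a non-atomicity condition, a coupling is $G$-causal if and only if their conditional independence relations hold at the vertices that cannot be reached from a cycle. We determine all graphs for which this condition can be dropped. For every other graph, there are marginals whose $G$-causal couplings do not form a Borel set, so that no countable family of conditional independence relations or entropy inequalities describes them, and recognizing finitely supported $G$-causal couplings is NP-hard. We also show that a coupling with conditional densities is generated by uniquely solvable structural equations if and only if it factorizes along the strongly connected components of $G$. As an application, we identify the $G$-causal Wasserstein distances of graphs with cycles.
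\end{abstract}

\section{Introduction}

The transport problem of Monge \cite{Monge} and Kantorovich \cite{Kant} compares two distributions by optimizing over all their couplings. If the distributions describe stochastic processes, it is natural to admit only couplings that respect the flow of time; see e.g.\ \cite{BBLZ,Lassalle}. Cheridito and Eckstein \cite{CE} replaced time by an arbitrary directed graph $G$. They call a coupling $G$-causal if it can be generated by structural equations along $G$ with independent noise variables. Their main structural result, \cite[Theorem 3.4]{CE}, characterizes such couplings through conditional independence, provided that $G$ is a directed acyclic graph (DAG). Later uses of this notion, such as \cite{DeLara,VC}, also concern DAGs. On the other hand, cycles are needed to model feedback and equilibria \cite{BFPM}. For them, necessary conditions are known \cite{FM,RPH,Spirtes}, but to our knowledge no characterization has been given, even for the directed cycle on three vertices.

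In this paper we treat all directed graphs and obtain three results.
\begin{itemize}
\item For couplings that satisfy a non-atomicity condition, $G$-causality is equivalent to the conditional independence relations of \cite{CE} at the vertices that cannot be reached from a cycle (Theorem \ref{thm:main}). The equations at all other vertices impose no restriction. For DAGs the condition is void, and the result of \cite{CE} is recovered.
\item One would like a characterization of this kind for all graphs and all couplings. We show that none exists and locate the boundary exactly (Theorem \ref{thm:dich}). If every vertex that can be reached from a cycle has all other vertices as parents, the non-atomicity condition is not needed. For every other graph, the set of $G$-causal couplings is in general not even Borel.
\item In the theory of cyclic causal models, the equations are often required to be uniquely solvable on each strongly connected component. This forces a factorization along the components. We prove that, for couplings with conditional densities, it forces nothing else (Theorem \ref{thm:unique}). For instance, every probability density on $\bR^n$, $n\ge2$, belongs to the unique solution of a structural causal model on the directed $n$-cycle.
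\end{itemize}

The paper is structured as follows. Section \ref{sec:notation} contains the definitions and discusses related work. In Section \ref{sec:main} we state the three theorems and prove Theorems \ref{thm:main} and \ref{thm:unique}. In Section \ref{sec:W} we derive consequences for $G$-causal Wasserstein distances. Appendix \ref{app:lemmas} provides two coupling lemmas, and Appendix \ref{app:counter} constructs the counterexamples for Theorem \ref{thm:dich}.

\section{Notation and definitions}\label{sec:notation}

\subsection{Directed graphs and their acyclic cores}

Let $G=(V,E)$ be a directed graph without loops on $V=\{1,\dots,n\}$. We write $\pa_i=\{j:(j,i)\in E\}$ and $\pa_C=\bigcup_{i\in C}\pa_i$. Let $D$ be the set of vertices that lie on a directed cycle or can be reached from one along a directed path. We call $A=V\setminus D$ the \emph{acyclic core} of $G$. Then $\pa_A\subseteq A$, the induced subgraph $G_A$ is a DAG, and
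\begin{equation}\label{parentD}
\text{every vertex of $D$ has a parent in $D$.}
\end{equation}
We label the vertices so that $A=\{1,\dots,|A|\}$ and $\pa_i\subseteq\{1,\dots,i-1\}$ for $i\in A$.

We call $G$ \emph{saturated} if $\pa_i=V\setminus\{i\}$ for all $i\in D$. DAGs and fully connected graphs are saturated, while directed cycles of length at least three are not. By $G^*$ we denote the saturated graph obtained by adding all missing edges that point into $D$. It has the same acyclic core as $G$.

Finally, we list the strongly connected components $C_1,\dots,C_q$ of $G$ so that edges between different components go from earlier to later ones.

\subsection{Spaces and measures}

Let $\cX=\cX_1\times\dots\times\cX_n$ and $\cY=\cY_1\times\dots\times\cY_n$ be products of non-empty Polish spaces, and let $\Pi(\mu,\nu)$ be the set of couplings of $\mu\in\cP(\cX)$ and $\nu\in\cP(\cY)$. Subscripts denote subtuples and marginals. We write $S\ind_Z W$ if $S$ and $W$ are conditionally independent given $Z$.

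All random variables take values in standard Borel spaces, and probability spaces are extended whenever necessary. We use three standard facts.
\begin{itemize}
\item A measurable injection between standard Borel spaces has a measurable image and a measurable inverse. Every such space can be embedded in this way into $\{0,1\}^\bN$ and into $[0,1]$ \cite[Section 15]{Kechris}.
\item Any two standard Borel spaces with atomless probability measures are related by a measure-preserving Borel isomorphism \cite[Theorem 17.41]{Kechris}.
\item Every stochastic kernel $\kappa(\cdot\mid z)$ is the law of $g(z,U)$ for a measurable $g$ and a uniform random variable $U$ \cite[Lemma 4.22]{Kall}.
\end{itemize}

\subsection{$G$-causal couplings and unique solvability}

The following notion is from \cite[Definition 2.1]{CE}.

\begin{definition}\label{def:causal}
A coupling $\pi\in\Pi(\mu,\nu)$ is \emph{$G$-causal} if there are $(X,Y)\sim\pi$, real random variables $U_i$ and measurable maps $g_i$ such that $X,U_1,\dots,U_n$ are independent and
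\begin{equation}\label{eq:sem}
Y_i=g_i(X_i,X_{\pa_i},Y_{\pa_i},U_i),\qquad i\in V.
\end{equation}
It is \emph{$G$-bicausal} if the reversed coupling, that is, the law of $(Y,X)$, is $G$-causal too. The corresponding sets are denoted by $\Pi_G(\mu,\nu)$ and $\Pi^{\rm bc}_G(\mu,\nu)$.
\end{definition}

Nothing changes if the $U_i$ take values in arbitrary standard Borel spaces or if \eqref{eq:sem} only holds almost surely. Definition \ref{def:causal} allows the equations to have several solutions. The next definition, which follows \cite{BFPM}, excludes this. For a strongly connected component $C$, we call $I_C=(X_{C\cup\pa_C},Y_{\pa_C\setminus C})$ the \emph{input} of $C$.

\begin{definition}
A representation \eqref{eq:sem} is \emph{uniquely solvable} if for every strongly connected component $C$ there is a measurable map $\Phi_C$ with the following property. For almost all values $u_C$ of $U_C$ and all $w=(x_{C\cup\pa_C},y_{\pa_C\setminus C})$, the system
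\begin{equation}\label{eq:system}
y_i=g_i(x_i,x_{\pa_i},y_{\pa_i},u_i),\qquad i\in C,
\end{equation}
has exactly one solution, namely $y_C=\Phi_C(w,u_C)$.
\end{definition}

For DAGs, every representation is uniquely solvable.

\subsection{Special cases and related concepts}\label{ss:related}

\subsubsection{Cyclic structural causal models}

If $\cX$ is a single point, Definition \ref{def:causal} asks whether $\nu$ solves a structural causal model on $G$ with independent noise. Richardson, Peters and Halpern \cite{RPH} study this property for variables with finitely many values under the name QIM-compatibility. They ask which distributions are compatible with the directed $3$-cycle, and they derive an entropy inequality that excludes some of them. For uniquely solvable models, the factorization along strongly connected components underlies the acyclification and the $\sigma$-separation Markov property; see Spirtes \cite{Spirtes}, Forr\'e and Mooij \cite{FM} and Bongers et al.\ \cite{BFPM}. The new part of Theorem \ref{thm:unique} is the converse.

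\subsubsection{Instrumental variables}

A triple $(W,Z,B)$ follows the instrumental variable model if $B=g(Z,U)$ for some $U$ independent of $W$. Pearl \cite{Pearl} conjectured that this is no restriction when $Z$ is continuous. Bonet \cite{Bonet} proved it for discrete $W$ and $B$, and Gunsilius \cite{Guns} proved it whenever $Z$ is conditionally atomless given $W$. This is the one-equation case of Proposition \ref{prop:free} below. To handle several equations with independent noise variables, we give a different construction, which preserves atomlessness and can therefore be iterated.

\section{$G$-causal couplings for general directed graphs}\label{sec:main}

\begin{definition}
A coupling $\pi$ is \emph{diffuse} if, for $(X,Y)\sim\pi$ and each $i\in D$, the conditional law of $Y_{\pa_i}$ given $(X,Y_A)$ is almost surely atomless.
\end{definition}

By \eqref{parentD}, this holds if the $\cY_i$ are Euclidean spaces and $\pi(dy\mid x)$ has a Lebesgue density. But it also allows singular laws and discrete coordinates. Our main result is the following.

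\begin{theorem}\label{thm:main}
Let $G$ be a directed graph, $\mu\in\cP(\cX)$, $\nu\in\cP(\cY)$ and $\pi\in\Pi(\mu,\nu)$. If $\pi$ is diffuse or $G$ is saturated, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi\in\Pi_G(\mu,\nu)$;
\item[\rm(ii)] $(X,Y)\sim\pi$ satisfies $Y_i\ind_{X_i,X_{\pa_i},Y_{\pa_i}}(X,Y_{1:i-1})$ for all $i\in A$;
\item[\rm(iii)] there are stochastic kernels $\kappa_i$ and $\kappa$ such that
\[
\pi(dx,dy)=\mu(dx)\prod_{i\in A}\kappa_i(dy_i\mid x_i,x_{\pa_i},y_{\pa_i})\;\kappa(dy_D\mid x,y_A).
\]
\end{itemize}
The implications {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Leftrightarrow$ {\rm(iii)} hold without any assumption.
\end{theorem}

For a DAG one has $A=V$, and (i) $\Leftrightarrow$ (ii) is the first equivalence of \cite[Theorem 3.4]{CE}. At the other extreme, if every vertex has a parent, then $A=\emptyset$, and every diffuse coupling is $G$-causal. The bicausal version reads as follows, where $\pi_A$ denotes the law of $(X_A,Y_A)$.

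\begin{corollary}\label{cor:main}
Let $\pi\in\Pi(\mu,\nu)$. Assume that $\pi$ and its reversal are diffuse or that $G$ is saturated. Then $\pi\in\Pi_G^{\rm bc}(\mu,\nu)$ if and only if $\pi_A\in\Pi^{\rm bc}_{G_A}(\mu_A,\nu_A)$ and
\[
\pi(dx_D,dy_D\mid x_A,y_A)\in\Pi\big(\mu(dx_D\mid x_A),\nu(dy_D\mid y_A)\big)\qquad\text{$\pi_A$-almost surely.}
\]
\end{corollary}

Since $G_A$ is a DAG, the further characterizations of \cite[Theorem 3.4 and Corollary 3.5]{CE} apply to $\pi_A$ when its marginals are $G_A$-compatible.

The next theorem shows that the saturated graphs are the only ones for which a result like Theorem \ref{thm:main} can hold for all couplings.

\begin{theorem}\label{thm:dich}
Let $G$ be a directed graph and $\cX=\cY=[0,1]^n$.
\begin{itemize}
\item[\rm(i)] If $G$ is saturated, then every $\Pi_G(\mu,\nu)$ is Borel in the weak topology and closed in total variation. Whether a finitely supported coupling with rational data is $G$-causal can be decided in polynomial time.
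\item[\rm(ii)] If $G$ is not saturated, then there are a product measure $\mu$ and a measure $\nu$ such that $\Pi_G(\mu,\nu)$ is Borel neither in the weak topology nor in total variation. Deciding whether a finitely supported coupling with rational data is $G$-causal is NP-hard.
\end{itemize}
\end{theorem}

So in case (ii), $G$-causality cannot be expressed by countably many conditional independence relations, nor by countably many inequalities between Borel functionals of $\pi$, such as probabilities, moments or entropies. The closedness in total variation of \cite[Proposition 3.6]{CE} fails as well.

Under unique solvability, the vertices in $D$ do impose restrictions, and these can be described completely.

\begin{theorem}\label{thm:unique}
Let $G$ be a directed graph and $(X,Y)\sim\pi\in\Pi(\mu,\nu)$. Assume that for each strongly connected component $C$ with $|C|\ge2$, there are atomless $\lambda_i\in\cP(\cY_i)$, $i\in C$, such that the conditional law of $Y_C$ given $I_C$ is almost surely absolutely continuous with respect to $\bigotimes_{i\in C}\lambda_i$. Then the following are equivalent:
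\begin{itemize}
\item[\rm(i)] $\pi$ has a uniquely solvable representation \eqref{eq:sem};
\item[\rm(ii)] $Y_{C_k}\ind_{I_{C_k}}(X,Y_{C_1},\dots,Y_{C_{k-1}})$ for all $k=1,\dots,q$;
\item[\rm(iii)] there are stochastic kernels $\kappa_C$ such that
\[
\pi(dx,dy)=\mu(dx)\prod_{C\in\{C_1,\dots,C_q\}}\kappa_C(dy_C\mid x_{C\cup\pa_C},y_{\pa_C\setminus C}).
\]
\end{itemize}
\end{theorem}

The assumption is void for DAGs, and it holds whenever $\pi(dy\mid x)$ has a Lebesgue density. It cannot be omitted: for the directed $3$-cycle, (ii) is always true, while by Theorem \ref{thm:dich}, not every coupling is $G$-causal. We do not know whether it can be weakened to a non-atomicity condition. The maps $g_i$ constructed below are merely measurable, and we make no claim about continuous ones.

\subsection{Equations with atomless arguments}

\begin{proposition}\label{prop:free}
Let $W$ and $Z_i,Y_i$, $i\in J$, be finitely many random variables. Assume that for each $i$, the conditional law of $Z_i$ given $W$ is almost surely atomless. Then there are random variables $U_i$ and measurable maps $g_i$ such that $W$ and the $U_i$, $i\in J$, are mutually independent and $Y_i=g_i(Z_i,U_i)$ almost surely for all $i\in J$.
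\end{proposition}

\begin{proof}
Put $S=(Z_i,Y_i)_{i\in J}$. Embed each $Y_i$ into $\{0,1\}^\bN$ and list the digits of all the $Y_i$ in one sequence $B_1,B_2,\dots$, where $B_k$ is a digit of $Y_{i(k)}$. We construct $U^1,U^2,\dots$ recursively so that, with $W^k=(W,U^1,\dots,U^k)$ and $W^0=W$,
\begin{itemize}
\item[(a)] $U^k$ is independent of $W^{k-1}$, and $B_k$ is almost surely a measurable function of $(Z_{i(k)},U^k)$;
\item[(b)] the conditional law of $S$ given $W^k$ is almost surely absolutely continuous with respect to its conditional law given $W$.
\end{itemize}
Property (b) is trivial for $k=0$. If it holds for $k-1$, then $Z_{i(k)}$ is conditionally atomless given $W^{k-1}$. So Lemma \ref{lem:bit}, applied to $W^{k-1}$, $S$, $Z_{i(k)}$ and $B_k$, yields $U^k$ satisfying (a) and (b).

By the Ionescu-Tulcea theorem, all $U^k$ can be realized on one probability space, and by (a), $W,U^1,U^2,\dots$ are independent. It remains to set $U_i=(U^k)_{k:\,i(k)=i}$.
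\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
(i) $\Rightarrow$ (ii): For $i\in A$, solving \eqref{eq:sem} recursively shows that $Y_{1:i-1}$ is a function of $(X,U_{1:i-1})$. So $U_i$ is independent of $(X,Y_{1:i-1})$, and (ii) follows from the $i$-th equation.

(ii) $\Leftrightarrow$ (iii) follows by disintegrating $\pi$ in the order $x,y_1,\dots,y_{|A|},y_D$.

(iii) $\Rightarrow$ (i): Take $X\sim\mu$ and uniform $U_i$, $i\in A$, all independent. Represent the kernels $\kappa_i$ by maps $g_i$, and define $Y_A$ recursively by \eqref{eq:sem}. If $G$ is saturated, disintegrate $\kappa$ coordinate by coordinate and continue in the same way through $D$. This is admissible since every $i\in D$ has all other vertices as parents.

If $\pi$ is diffuse, put $W=(X,U_A)$, and note that $Y_A$ is a function of $W$. Given $W$, draw $Y_D$ from $\kappa(\cdot\mid X,Y_A)$. Then $(X,Y)\sim\pi$, and the conditional law of $Y$ given $W$ equals its conditional law given $(X,Y_A)$. So Proposition \ref{prop:free} applies with $J=D$ and $Z_i=Y_{\pa_i}$. It gives $Y_i=g_i(Y_{\pa_i},U_i)$ for $i\in D$, with noise variables that are independent of each other and of $(X,U_A)$. \qed

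\bigskip\noindent\textbf{Proof of Corollary \ref{cor:main}.}
The kernels $\kappa_i$ in Theorem \ref{thm:main}.(iii) do not involve $x_D$. So that condition holds if and only if $\pi_A$ is $G_A$-causal and $Y_A\ind_{X_A}X_D$. The latter means that $\pi(dx_D\mid x_A,y_A)=\mu(dx_D\mid x_A)$. Now apply the same argument to the reversed coupling. \qed

\bigskip\noindent\textbf{Proof of Theorem \ref{thm:dich}.}
(i): By Theorem \ref{thm:main}, $G$-causality amounts to finitely many relations of the form $S\ind_ZW$. Each of them is closed in total variation \cite[Lemma A.1]{CE}. For finitely supported $\pi$, it can be checked by comparing conditional probabilities on the support. In general, it is equivalent to
\[
\bE\big[\bP[S\in H\mid Z]^2\big]=\bE\big[\bP[S\in H\mid Z,W]^2\big]
\]
for all $H$ in a countable generating algebra. By martingale convergence, both sides are limits of the analogous expressions for conditioning on finite partitions. Hence they are Borel functions of $\pi$.

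(ii) is proved in Appendix \ref{app:counter}. \qed

\subsection{Uniquely solvable equations}

To prove Theorem \ref{thm:unique}, we have to realize a given kernel on a single component, although each vertex sees only a part of the input and of the noise. The idea is that every vertex reads a proposal for the missing information from the digits of one of its parents. If two vertices read different proposals, a linear system along a cycle becomes singular, and almost surely it has no solution.

\begin{proposition}\label{prop:comp}
Let $C$ be a strongly connected component with $|C|\ge2$, and let $\lambda=\bigotimes_{i\in C}\lambda_i$ for atomless $\lambda_i\in\cP(\cY_i)$. Let $\varphi(w,y_C)$ be measurable and, for every input value $w$, a probability density with respect to $\lambda$. Then there are independent random variables $U_i$ and measurable maps $g_i$, $i\in C$, and $\Phi$ with the following properties. For almost all $u_C$ and all $w$, the unique solution of \eqref{eq:system} is $\Phi(w,u_C)$. For all $w$, the law of $\Phi(w,U_C)$ is $\varphi(w,\cdot)\lambda$.
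\end{proposition}

\begin{proof}
We may assume that $\cY_i=\bF_3^\bN$, where $\bF_3$ is the field with three elements, and that $\lambda_i$ is the uniform distribution. Elements of $\cY_C$ are then sequences $z=(z(t))_{t\in\bN}$ in $\bF_3^C$. We write $y\approx z$ if two sequences differ in only finitely many places. By Lemma \ref{lem:finite}, there is a measurable map $\Psi$ such that $\Psi(w,\xi,z)\approx z$ for all arguments, and $\Psi(w,\xi,z)$ has law $\varphi(w,\cdot)\lambda$ if $(\xi,z)$ is uniformly distributed on $[0,1]\times\cY_C$.

For each $i\in C$, fix a parent $\tau(i)\in C$, and choose a vertex $r$ on a cycle of the map $\tau$. For each edge $e$ inside $C$, fix a simple directed cycle $\Gamma_e$ through $e$. Let $w[i]=(x_i,x_{\pa_i},y_{\pa_i\setminus C})$ be the part of $w$ that is available to vertex $i$. Together, the $w[i]$, $i\in C$, determine $w$.

\emph{Step 1: Messages.} A \emph{message} is a triple $m=(w,\xi,z)$ with $\xi\in[0,1]$ and $z\in\cY_C$. Interleave a binary code of $(w,\xi)$ with binary codes of $z(1),z(2),\dots$. This gives a measurable injection $m\mapsto(\sigma_k(m))_{k\in\bN}\in\{-1,1\}^\bN$ such that $\sigma_k(m)$ depends only on $w,\xi,z(1),\dots,z(k)$. We regard the signs $\sigma_k(m)$ as elements of $\bF_3$.

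Partition $\bN$ into infinite sets $N_0$, $N_{i,k}$ and $N_{e,k}$, where $i\in C$, $e$ is an edge inside $C$ and $k\in\bN$. We do this so that $N_{i,k}$ and $N_{e,k}$ contain only numbers larger than $k$.

\emph{Step 2: A change of variables.} For a message $m=(w,\xi,z)$, define $u=\Lambda(m)\in\cY_C$ by $u_l(t)=z_l(t)$, with the following exceptions.
\begin{itemize}
\item For $t\in N_{i,k}$, put $u_i(t)=z_{\tau(i)}(t)-\sigma_k(m)$ and $u_{\tau(i)}(t)=z_i(t)$.
\item For $t\in N_{e,k}$ with $e=(j,i)$, and for $l\in\Gamma_e$ with predecessor $l^-$ on $\Gamma_e$, put
\[
u_l(t)=z_l(t)-c_l(m)z_{l^-}(t),
\]
where $c_i(m)=\sigma_k(m)$, $c_j(m)=-\sigma_k(m)$ and $c_l(m)=1$ for all other $l$.
\end{itemize}
For any coefficients $c_l$, the linear map
\begin{equation}\label{eq:det}
(v_l)_{l\in\Gamma_e}\mapsto(v_l-c_lv_{l^-})_{l\in\Gamma_e}\quad\text{has determinant}\quad 1-\prod_{l\in\Gamma_e}c_l .
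\end{equation}
In the definition of $\Lambda$, this determinant is $2\neq0$. So for each $t$, the map $z(t)\mapsto u(t)$ is a bijection of $\bF_3^C$ that depends only on $w,\xi,z(1),\dots,z(t-1)$. It follows that $z\mapsto\Lambda(w,\xi,z)$ is a $\lambda$-preserving bijection for all $(w,\xi)$.

Let $m^*(w,\xi,u)$ be the unique message with first two entries $w,\xi$ and $\Lambda(m^*)=u$. It depends measurably on $(w,\xi,u)$. We put $\Phi=\Psi\circ m^*$. As noise we take uniform sequences $u_i\in\bF_3^\bN$, $i\in C$, and a uniform $\xi\in[0,1]$, all independent, where $\xi$ is a part of the noise of vertex $r$. Then $\Phi(w,\cdot)$ has law $\varphi(w,\cdot)\lambda$ for every $w$.

\emph{Step 3: The equations.} Let $\mathbf0$ and $\mathbf1$ be the constant sequences with values $0$ and $1$. They serve as error symbols. We say that vertex $i$ \emph{accepts} the message $m=(w',\xi',z)$ if
\begin{itemize}
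\item[(a)] for every $k$, one has $y_{\tau(i)}(t)-u_i(t)=\sigma_k(m)$ for all sufficiently large $t\in N_{i,k}$;
\item[(b)] $w'[i]=w[i]$ and $\Lambda_i(m)=u_i$, and in case $i=r$, also $\xi'=\xi$;
\item[(c)] $y_l=\Psi_l(m)\notin\{\mathbf0,\mathbf1\}$ for all $l\in\pa_i\cap C$.
\end{itemize}
These conditions involve only the arguments of $g_i$. At most one message satisfies (a), and it is a measurable function of these arguments. If $i$ accepts $m$, we set $g_i=\Psi_i(m)$. If $i\ne r$ accepts no message, we set $g_i=\mathbf1$ in case $y_{\tau(i)}=\mathbf1$ and $g_i=\mathbf0$ otherwise. If $r$ accepts no message, we use the same rule with the two outputs exchanged.

From now on, assume that $u(t)$ takes every value in $\bF_3^C$ infinitely often on $N_0$ and on each $N_{e,k}$. This holds for almost all $u$. Let $w$ and $\xi$ be arbitrary.

\emph{Step 4: Existence.} Write $m^*=m^*(w,\xi,u)=(w,\xi,z)$ and $y_C=\Psi(m^*)\approx z$. Since $z=u$ on $N_0$, no $y_l$ is constant. So (c) holds for $m^*$, while (a) and (b) follow from $\Lambda(m^*)=u$. Hence every vertex accepts $m^*$, and $y_C$ solves \eqref{eq:system}.

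\emph{Step 5: Uniqueness.} Let $y_C$ be any solution. If a vertex accepts no message, its value is $\mathbf0$ or $\mathbf1$, and by (c), its children in $C$ accept no message either. By strong connectivity, no vertex accepts a message. But then $y_i=y_{\tau(i)}$ for $i\ne r$ and $y_r\ne y_{\tau(r)}$, which is impossible on the $\tau$-cycle through $r$.

So each $l\in C$ accepts a message $m^l=(w^l,\xi^l,z^l)$. Fix an edge $e=(j,i)$ inside $C$ and $k\in\bN$. For $l\in\Gamma_e$, one has $y_l=\Psi_l(m^l)\approx z^l_l$ and, by (c), $y_{l^-}\approx z^l_{l^-}$. Therefore, (b) gives
\[
u_l(t)=y_l(t)-c_l(m^l)\,y_{l^-}(t)\qquad\text{for all $l\in\Gamma_e$ and all large $t\in N_{e,k}$.}
\]
If $\sigma_k(m^i)\ne\sigma_k(m^j)$, then $\prod_lc_l(m^l)=-\sigma_k(m^i)\sigma_k(m^j)=1$. By \eqref{eq:det}, the vector $(u_l(t))_{l\in\Gamma_e}$ then lies in a fixed proper subspace for all large $t\in N_{e,k}$, contrary to our assumption on $u$. Thus $m^i=m^j$ for every edge inside $C$, and all vertices accept the same message $m$. By (b), its first two entries are $w$ and $\xi$, and $\Lambda(m)=u$. So $m=m^*$ and $y_C=\Psi(m^*)$.
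\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:unique}.}
(i) $\Rightarrow$ (ii): One has $Y_C=\Phi_C(I_C,U_C)$ almost surely for every component $C$. By induction, $(Y_{C_1},\dots,Y_{C_{k-1}})$ is a function of $(X,U_{C_1},\dots,U_{C_{k-1}})$. So $U_{C_k}$ is independent of $(X,Y_{C_1},\dots,Y_{C_{k-1}})$, which gives (ii).

(ii) $\Leftrightarrow$ (iii) follows by disintegration.

(iii) $\Rightarrow$ (i): The kernel $\kappa_C$ is a conditional law of $Y_C$ given $I_C$. If $|C|=1$, represent it by a measurable map of the input and a uniform random variable. If $|C|\ge2$, the law of $(I_C,Y_C)$ has a density $\varphi$ with respect to the product of the law of $I_C$ and $\bigotimes_{i\in C}\lambda_i$. After a change on a null set of inputs, $\varphi(w,\cdot)$ is a probability density for all $w$, and Proposition \ref{prop:comp} applies. Now take $X\sim\mu$ and the noise variables of all components independent, and put $Y_C=\Phi_C(I_C,U_C)$ successively for $C=C_1,\dots,C_q$. By (iii), $(X,Y)\sim\pi$. \qed

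\section{$G$-causal Wasserstein distances}\label{sec:W}

Let $\cX=\cY$, let $d$ be a metric generating the topology, and let $p\in[1,\infty)$. We extend the definition of \cite[Section 4]{CE} to all directed graphs by
\[
W_{G,p}^p(\mu,\nu)=\inf_{\pi\in\Pi^{\rm bc}_G(\mu,\nu)}\int d(x,y)^p\,\pi(dx,dy),\qquad \inf\emptyset=\infty.
\]
We call a marginal $\nu$ \emph{diffuse} if $\nu(dy_{\pa_i}\mid y_A)$ is almost surely atomless for each $i\in D$. For such marginals, $G$ can be replaced by $G^*$, whose couplings are completely described by Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\begin{proposition}\label{prop:W}
Let $G$ be a directed graph.
\begin{itemize}
\item[\rm(i)] If $\nu$ is diffuse, $\Pi_G(\mu,\nu)$ is weakly dense in $\Pi_{G^*}(\mu,\nu)$.
\item[\rm(ii)] If $\mu$ and $\nu$ are diffuse, $\Pi^{\rm bc}_G(\mu,\nu)$ is weakly dense in $\Pi^{\rm bc}_{G^*}(\mu,\nu)$, and $W_{G,p}(\mu,\nu)=W_{G^*,p}(\mu,\nu)$.
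\item[\rm(iii)] If every vertex has a parent and all $\mu_i$ and $\nu_i$ are atomless, $W_{G,p}(\mu,\nu)$ equals the standard Wasserstein distance $W_p(\mu,\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $G^*$ contains all edges of $G$, one has $\Pi_G\subseteq\Pi_{G^*}$ and $\Pi^{\rm bc}_G\subseteq\Pi^{\rm bc}_{G^*}$. Let $(X,Y)\sim\pi\in\Pi_{G^*}(\mu,\nu)$, and partition $\cX$ into countably many Borel cells of diameter at most $\varepsilon$. Given $(X,Y)$, draw independently $X'$ from $\mu(dx\mid X_A)$ conditioned on the cell of $X$ and $Y'$ from $\nu(dy\mid Y_A)$ conditioned on the cell of $Y$. Then the law $\pi'$ of $(X',Y')$ is in $\Pi(\mu,\nu)$, and almost surely,
\[
X'_A=X_A,\qquad Y'_A=Y_A,\qquad d(X,X')\le\varepsilon,\qquad d(Y,Y')\le\varepsilon.
\]
The conditional law of $Y_A$ given $(X,X')$ is the product of the kernels $\kappa_i$ from Theorem \ref{thm:main}.(iii), which depends only on $X_A=X'_A$. So $\pi'$ satisfies that condition too. Moreover, the conditional law of $Y'$ given $(X',Y_A)$ is a mixture of measures that are absolutely continuous with respect to $\nu(dy\mid Y_A)$. Hence, if $\nu$ is diffuse, so is $\pi'$, and Theorem \ref{thm:main} gives $\pi'\in\Pi_G(\mu,\nu)$. Letting $\varepsilon\to0$ proves (i).

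The construction is symmetric. So under the assumptions of (ii), $\pi'$ is $G$-bicausal whenever $\pi$ is $G^*$-bicausal. Since $d(X',Y')\le d(X,Y)+2\varepsilon$, this proves (ii). In case (iii), $A$ is empty, $\mu$ and $\nu$ are diffuse, and $\Pi_{G^*}^{\rm bc}(\mu,\nu)=\Pi(\mu,\nu)$.
\end{proof}

If $G$ is strongly connected and $\mu,\nu$ have Lebesgue densities, then $\pi'$ and its reversal satisfy the assumption and condition (ii) of Theorem \ref{thm:unique}. In this case, $W_{G,p}(\mu,\nu)=W_p(\mu,\nu)$ remains true if only uniquely solvable representations are admitted.

\begin{example}
Let $G$ be the cycle $1\to2\to3\to1$, let $\mu=\nu$ be the uniform distribution on $[0,1]^3$, and consider the cost $|y-(x_2,x_1,x_3)|$. By Proposition \ref{prop:W}, the optimal $G$-causal transport cost is $0$. It is not attained, since an optimizer would satisfy $X_2=g_1(X_1,X_3,X_3,U_1)$, although $X_2$ is independent of $(X_1,X_3,U_1)$.
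\end{example}

\appendix

\section{Two coupling lemmas}\label{app:lemmas}

Both proofs use the classical exhaustion method, in an explicit form that keeps all objects jointly measurable.

\begin{lemma}\label{lem:bit}
Let $W,S$ be random variables, and let $Z=z(S)$ and $B=b(S)\in\{0,1\}$ for measurable maps $z,b$. Assume that the conditional law of $Z$ given $W$ is almost surely atomless. Then there are a random variable $U$ and a measurable map $g$ such that
\begin{itemize}
\item[\rm(i)] $U$ is independent of $W$, and $B=g(Z,U)$ almost surely;
\item[\rm(ii)] the conditional law of $S$ given $(W,U)$ is almost surely absolutely continuous with respect to its conditional law given $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be the law of $W$ and $P_w$ the conditional law of $S$ given $W=w$. We may assume that $Z$ takes values in $\{0,1\}^\bN$. By atomlessness and compactness,
\[
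\theta_m(w)=\max_{c\in\{0,1\}^m}P_w(z_{1:m}=c)
\]
decreases to $0$ for $\rho$-almost all $w$. Choose $m_k$ with $\rho(\theta_{m_k}>4^{-k})\le2^{-k}$. By the Borel--Cantelli lemma, almost every $w$ satisfies $\theta_{m_k}(w)\le4^{-k}$ for all large $k$. We call such $w$ \emph{good}.

Let $\lambda$ be the law of an array $u=(u_{k,c}:k\ge1,\ c\in\{0,1\}^{m_k})$ of independent bits with $\lambda(u_{k,c}=1)=2^{-k}$. Put
\[
g(z,u)=\sum_{k\ge1}u_{k,z_{1:m_k}}\bmod 2
\]
if the sum is finite and $g(z,u)=0$ otherwise. Let $R=\{(s,u):g(z(s),u)=b(s)\}$. We claim that if $w$ is good and $P_w(H)>0$, then
\begin{equation}\label{eq:hit}
P_w\big(s\in H:(s,u)\in R\big)>0\qquad\text{for $\lambda$-almost all $u$.}
\end{equation}
Indeed, for large $k$, at least $4^kP_w(H)$ of the sets $H_c=H\cap\{z_{1:m_k}=c\}$ have positive $P_w$-measure. Condition on all bits $u_{k',c}$ with $k'\ne k$. By Fubini's theorem, we may assume that the sum defining $g(z(s),u)$ is finite for $P_w$-almost all $s$. Almost everywhere on $H_c$, the value $g(z(s),u)$ then depends only on $u_{k,c}$ and changes when this bit is flipped. So if $P_w(H_c)>0$, at least one of the two values of $u_{k,c}$ gives $P_w(s\in H_c:(s,u)\in R)>0$. Both values have probability at least $2^{-k}$. By independence, the inequality in \eqref{eq:hit} fails with probability at most $(1-2^{-k})^{4^kP_w(H)}$. Letting $k\to\infty$ proves the claim.

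Now set $h_0=0$, and define recursively
\begin{gather*}
\alpha_k(w,s)=1-\int h_k(w,s,u)\,\lambda(du),\qquad
\beta_k(w,u)=1-\int h_k(w,s,u)\,P_w(ds),\\
h_{k+1}(w,s,u)=h_k(w,s,u)+1_R(s,u)\,\alpha_k(w,s)\,\beta_k(w,u).
\end{gather*}
Then $\alpha_{k+1}=\alpha_k(1-\int1_R\beta_k\,d\lambda)$ and $\beta_{k+1}=\beta_k(1-\int1_R\alpha_k\,dP_w)$. So $\alpha_k$ and $\beta_k$ stay in $[0,1]$ and decrease to limits $\alpha$ and $\beta$, while $h_k$ increases to a limit $h$ that vanishes outside $R$.

Fix a good $w$. Since $h=\sum_k1_R\alpha_k\beta_k$ is $P_w\otimes\lambda$-integrable, one has $1_R\alpha\beta=0$ almost everywhere. Moreover,
\[
\int\alpha\,dP_w=1-\iint h\,dP_w\,d\lambda=\int\beta\,d\lambda.
\]
If this number were positive, \eqref{eq:hit} with $H=\{\alpha(w,\cdot)>0\}$ would give $\iint1_R\alpha\beta\,dP_w\,d\lambda>0$, a contradiction. So $\alpha$ and $\beta$ vanish almost everywhere.

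Since $\alpha=0$, we can draw $U$ given $(W,S)$ from the probability measure $h(W,S,u)\lambda(du)$. The law of $(W,S,U)$ is then $h(w,s,u)\rho(dw)P_w(ds)\lambda(du)$, and it is concentrated on $\{(s,u)\in R\}$. Since $\beta=0$, the pair $(W,U)$ has law $\rho\otimes\lambda$, and the conditional law of $S$ given $(W,U)$ is $h(W,s,U)P_W(ds)$.
\end{proof}

The second lemma is a parametrized special case of Thorisson's transformation coupling \cite{Thor}. We include a proof for the sake of measurability.

\begin{lemma}\label{lem:finite}
Let $F$ be a finite abelian group and $\lambda$ the uniform distribution on $F^\bN$. Let $\varphi(w,y)$ be measurable and, for each $w$, a probability density with respect to $\lambda$. Then there is a measurable map $\Psi(w,\xi,z)$ that always differs from $z$ in only finitely many places and has law $\varphi(w,\cdot)\lambda$ if $(\xi,z)$ is uniformly distributed on $[0,1]\times F^\bN$.
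\end{lemma}

\begin{proof}
Let $\delta_1,\delta_2,\dots$ enumerate the finitely supported sequences in $F^\bN$. Suppressing $w$, put $\alpha_0=1$, $\beta_0=\varphi$ and
\[
h_k(z)=\min\{\alpha_{k-1}(z),\beta_{k-1}(z+\delta_k)\},\qquad
\alpha_k=\alpha_{k-1}-h_k,\qquad
\beta_k=\beta_{k-1}-h_k(\cdot-\delta_k).
\]
The decreasing limits $\alpha,\beta\ge0$ have the same integral, and $\min\{\alpha(z),\beta(z+\delta_k)\}=0$ for all $z$ and $k$. If this integral were positive, the tail event $\bigcup_k(\{\alpha>0\}+\delta_k)$ would have full measure by Kolmogorov's zero-one law. But $\beta$ vanishes on this event, a contradiction. So $\alpha=\beta=0$ almost everywhere.

Put $\Psi=z+\delta_k$ if $\alpha_k(z)<\xi\le\alpha_{k-1}(z)$, and $\Psi=z$ if there is no such $k$. This map is jointly measurable, and its law has the density $\sum_kh_k(\cdot-\delta_k)=\varphi-\beta$.
\end{proof}

\section{Counterexamples for non-saturated graphs}\label{app:counter}

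Throughout this appendix, $G$ is not saturated, and we fix $i\in D$ and $j\notin\pa_i\cup\{i\}$. Given random variables $W,Z,B$, we put
\begin{equation}\label{eq:embed}
X_j=W,\qquad Y_i=(Z,B),\qquad Y_l=Z\quad\text{for }l\in D\setminus\{i\},
\end{equation}
and let all other coordinates be constant. Using fixed Borel embeddings, we regard all coordinates as elements of $[0,1]$. Note that the law of $X$ is a product measure.

\begin{lemma}\label{lem:embed}
The law of $(X,Y)$ is $G$-causal if and only if, for some realization of $(W,Z,B)$, one has $B=g(Z,U)$ with $g$ measurable and $U$ independent of $W$.
\end{lemma}

\begin{proof}
By \eqref{parentD}, every vertex in $D$ can read $Z$ from one of its parents. So all equations in \eqref{eq:sem} except the $i$-th can be satisfied without noise. The tuple $(X_i,X_{\pa_i},Y_{\pa_i})$ consists of constants and at least one copy of $Z$. So the $i$-th equation amounts to $B=g(Z,U_i)$.
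\end{proof}

\begin{remark}
Atoms of arbitrarily small mass suffice to invalidate Theorem \ref{thm:main}. Let $W$ be uniform on $[0,1]$. Given $W$, let $(Z,B)=(0,W)$ with probability $\varepsilon$, and let $(Z,B)$ be uniform on $[0,1]^2$ otherwise. Condition (ii) of the theorem holds since $Y_A$ is constant. But $B=g(Z,U)$ would imply $\bP[g(0,U)=W]\ge\varepsilon$, which is impossible if $U$ is independent of $W$.
\end{remark}

We now encode Boolean formulas. A \emph{measurable formula} consists of a standard Borel space $\cV$ of variables, a standard Borel probability space $(\cC,\rho)$ of clauses, and measurable maps $\ell_1,\ell_2,\ell_3\colon\cC\to\cV\times\{0,1\}$, the literals. The pair $(v,1)$ stands for $v$, and $(v,0)$ for $\neg v$. The formula is \emph{satisfiable} if there is a measurable $f\colon\cV\to\{0,1\}$ such that for $\rho$-almost all $w$, at least one $\ell_k(w)$ lies on the graph of $f$.

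Add a new point $*$ to $\cC$ and to $\cV$. Let $W\sim\frac12(\rho+\delta_*)$, and given $W=w$, let $(Z,B)$ have the law
\begin{equation}\label{eq:gadget}
\frac15\sum_{k=1}^3\delta_{\ell_k(w)}+\frac25\delta_{(*,0)}\quad\text{if }w\ne*,
\qquad\quad
\frac15\delta_{(*,1)}+\frac45\delta_{(*,0)}\quad\text{if }w=*.
\end{equation}

\begin{lemma}\label{lem:sat}
The coupling given by \eqref{eq:embed} and \eqref{eq:gadget} is $G$-causal if and only if the formula is satisfiable.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:embed}. Assume that $B=g(Z,U)$ with $U$ independent of $W$. Conditioning on $W=*$ gives $\bP[g(*,U)=1]=1/5$. On the event $\{W\ne*,\ g(*,U)=1\}$, the pair $(Z,B)$ cannot equal $(*,0)$. So it is almost surely one of the literals $\ell_k(W)$, and it lies on the graph of $g(\cdot,U)$. By Fubini's theorem, $f=g(\cdot,u)$ satisfies the formula for almost all $u$ with $g(*,u)=1$.

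Conversely, assume that $f$ satisfies the formula. Let $U$ be independent of $W$ and take the values $0,1,2$ with probabilities $2/5,2/5,1/5$. Define
\[
g(*,u)=1_{\{u=2\}},\qquad g(v,0)=0,\qquad g(v,1)=1,\qquad g(v,2)=f(v)\qquad(v\in\cV).
\]
If $W=*$, put $(Z,B)=(*,g(*,U))$. If $W=w\ne*$, let $k_0$ be the first index such that $\ell_{k_0}(w)$ lies on the graph of $f$. For $U=2$, put $(Z,B)=\ell_{k_0}(w)$. For $U\in\{0,1\}$, there are at most two indices $k\ne k_0$ such that the second entry of $\ell_k(w)$ equals $U$. Select each of them with probability $1/2$ and put $(Z,B)=\ell_k(w)$. With the remaining probability, put $(Z,B)=(*,0)$. Then $B=g(Z,U)$. Given $W=w$, each of the three indices is selected with total probability $1/5$, so \eqref{eq:gadget} holds.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dich}.(ii).}
For a finite formula with $\rho$ uniform on the clauses, the coupling of Lemma \ref{lem:sat} is finitely supported and rational, and it can be computed in polynomial time. So NP-hardness follows from that of 3-SAT \cite{Cook}.

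For the first assertion, recall that a tree on $\bN$ is a set $T$ of finite sequences in $\bN$ that is closed under taking initial segments. The trees form a compact metrizable space under pointwise convergence of indicator functions. The set of trees with an infinite branch is complete analytic, and so it is not Borel \cite[Theorem 27.1]{Kechris}.

We associate a measurable formula with every tree $T$. Its variables are $b_s$ and $h_s(\omega)$, where $s$ is a finite sequence in $\bN$ and $\omega\in\{0,1\}^\bN$. Let $sk$ be $s$ followed by $k$. Let $\omega^k$ be $\omega$ with the $k$-th digit flipped, and let $\bar\omega$ be $\omega$ with all digits flipped. The clauses are the following, for all $s$, $k$ and $\omega$:
\begin{itemize}
\item[(1)] $b_\emptyset\vee b_\emptyset\vee b_\emptyset$;
\item[(2)] $\neg b_s\vee h_s(\omega)\vee h_s(\bar\omega)$ \ and \ $\neg b_s\vee\neg h_s(\omega)\vee\neg h_s(\bar\omega)$;
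\item[(3)] $b_{sk}\vee\neg h_s(\omega)\vee h_s(\omega^k)$;
\item[(4)] if $s\notin T$, the two clauses $\neg b_s\vee\neg b_s\vee\neg b_s$ \ and \ $b_\emptyset\vee b_\emptyset\vee b_\emptyset$;\\
if $s\in T$, the two clauses $\neg b_s\vee\neg b_s\vee b_\emptyset$ \ and \ $\neg b_s\vee b_\emptyset\vee b_\emptyset$.
\end{itemize}
These are countably many single clauses and countably many families indexed by $\omega$. The measure $\rho$ gives each of them a positive weight and is uniform in $\omega$ within each family. For each $s$, the two clauses in (4) receive the same weight. The space $(\cC,\rho)$ does not depend on $T$; only the literals in (4) do.

We show that the formula is satisfiable if and only if $T$ has an infinite branch. Take a satisfying assignment. By (1), $b_\emptyset=1$, and by (4), $b_s=1$ implies $s\in T$. Suppose that $b_s=1$ and $b_{sk}=0$ for all $k$. Then (3) gives $h_s(\omega)\le h_s(\omega^k)$ almost everywhere, and equality follows because $\omega\mapsto\omega^k$ preserves the measure. By Kolmogorov's zero-one law, $h_s$ is almost everywhere constant. This contradicts (2), which says that $h_s(\omega)\ne h_s(\bar\omega)$ almost everywhere. So every $s$ with $b_s=1$ has a successor $sk$ with $b_{sk}=1$, and $T$ has an infinite branch. Conversely, given such a branch, put $b_s=1$ and $h_s(\omega)=\omega_k$ if $s$ and $sk$ lie on it, and put $b_s=0$ and $h_s=0$ for all $s$ off the branch. This assignment satisfies (1)--(4).

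Let $\pi_T$ be the coupling of Lemma \ref{lem:sat}. In both cases of (4), the two clauses together contain each of the literals $\neg b_s$ and $b_\emptyset$ three times. So neither the law of $W$ nor that of $(Z,B)$ depends on $T$, and all $\pi_T$ have the same marginals $\mu$ and $\nu$. Since the weights are summable, $T\mapsto\pi_T$ is continuous in total variation, and hence also weakly. The preimage of $\Pi_G(\mu,\nu)$ under this map is the set of trees with an infinite branch. Therefore, $\Pi_G(\mu,\nu)$ is not Borel in either topology. \qed

\begin{remark}
If $Y_j$ is replaced by $(Y_j,W)$ in \eqref{eq:embed}, Lemma \ref{lem:embed} remains valid, and the reversed coupling is always $G$-causal. So for non-saturated $G$, recognizing $G$-bicausal couplings is NP-hard too, and the set of all $G$-bicausal measures in $\cP(\cX\times\cY)$ is not Borel.
\end{remark}

\end{document}
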